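\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Imaginary chaos and the regularity of the covariance]{Imaginary multiplicative chaos: optimal covariance regularity for moment and tail bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
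We study the moments of imaginary Gaussian multiplicative chaos $\mu=e^{i\beta X}$, where $0<\beta<\sqrt d$ and $X$ has covariance $\log|x-y|^{-1}+g(x,y)$ on a domain of $\R^d$. Junnila, Saksman and Webb proved that $\E|\mu(f)|^{2N}\le C^NN^{\beta^2N/d}$ when $g$ has more than $d$ derivatives in $L^2$. We show that $d/2$ derivatives suffice, and that no smaller number does.

We then find the optimal exponents below this threshold. The probability that $|\mu(f)|>\lambda$ is at most $\exp(-c\lambda^{4s/\beta^2})$ if $g\in C^s$ with $0<s\le d/2$, or if $g\in H^s$ with $\beta^2/2\le s\le d/2$. If $g$ is merely continuous, it is at most $\exp(-(\log\lambda)^{3+o(1)})$, and tails this heavy occur in $H^s$ for every $s<\beta^2/2$. As a consequence we identify exactly the Sobolev and H\"older classes which guarantee that exponential moments are finite, or that the moment problem for $\Re\mu(f)$ is determinate.
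\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Section \ref{sec:background} recalls what is known about the moments of imaginary chaos. Our moment bounds are stated in Section \ref{sec:mainmoments}. Section \ref{sec:maintails} contains the corresponding tail estimates and the examples showing their optimality, and Section \ref{sec:outline} describes how the proofs are organized.

\subsection{Background on moments of imaginary multiplicative chaos}\label{sec:background}

Let $U\subset\R^d$ be a bounded simply connected domain. As in the work of Junnila, Saksman and Webb \cite{JSW}, a \emph{log-correlated field} on $U$ will mean a centered Gaussian generalized function $X$ with covariance
\begin{equation}\label{eq:cov}
C_X(x,y)=\log|x-y|^{-1}+g(x,y),
\end{equation}
where $g$ is continuous, integrable and bounded from above on $U\times U$. Throughout the article $0<\beta<\sqrt d$. The imaginary chaos of $X$ is the random generalized function given by
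\begin{equation}\label{eq:mu}
\mu(f)=\lim_{\delta\to0}\int_Uf(x)e^{i\beta X_\delta(x)+\frac{\beta^2}2\E X_\delta(x)^2}\,dx,\qquad f\in C_c^\infty(U),
\end{equation}
where $X_\delta$ is a mollification of $X$ and the limit exists in $L^2(\P)$.

The construction of $\mu$ needs no smoothness of $g$, but the main probabilistic estimate of \cite{JSW} was proved only for rather smooth $g$. By \cite[Theorems 1.3 and 3.12]{JSW},
\begin{equation}\label{eq:JSW}
\E|\mu(f)|^{2N}\le\|f\|_\infty^{2N}C^NN^{\frac{\beta^2}dN}
\end{equation}
if $g\in H^{d+\varepsilon}_{loc}(U\times U)$ for some $\varepsilon>0$, or if $d=2$ and $g\in C^2(U\times U)$. This bound implies that $\mu(f)$ has exponential moments and that its moments determine its law. These are the properties which allow one to build sine-Gordon measures from $\mu$, and to prove convergence to $\mu$ by the method of moments, as is done in \cite{JSW} for the XOR-Ising model.

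For $d=2$ and $g=0$, the bound \eqref{eq:JSW} goes back to Gunson and Panta \cite{GP}, and precise asymptotics are found in \cite{LSZ}. The proof for general $g$ rests on a pointwise electrostatic inequality of Onsager type, which for $g\in H^{d+\varepsilon}_{loc}$ comes from the decomposition theorem of \cite{JSW2}. Such inequalities are also used in the later works \cite{AJJ,ABJJ} on the density and the fine structure of $\mu$. For fields that come with a good white noise decomposition, exponential moments can instead be obtained by martingale methods \cite{LRV,GKR}. For general kernels we know of no weakening of the hypotheses above, and for continuous $g$ the best bound we know of is $\|f\|_\infty^{2N}e^{CN^2}$, which follows from \cite[Corollary 3.11]{JSW}.

One might guess that the smoothness of $g$ is only a technical convenience. We show that this is false, and we determine how the moments depend on it.

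\subsection{Main results on moment bounds}\label{sec:mainmoments}

We write $C^s=B^s_{\infty,\infty}$ for the H\"older--Zygmund space. This is the usual H\"older space when $s$ is not an integer.

\begin{theorem}\label{th:moments}
Let $X$ be a log-correlated field on $U$ and let $0<\beta<\sqrt d$. Assume that either
\begin{enumerate}[label={\rm(\roman*)}]
\item $g\in H^s_{loc}(U\times U)$ with $s\ge\beta^2/2$, or
\item $g\in C^s_{loc}(U\times U)$ with $s>0$.
\end{enumerate}
Put $D=\min(d,2s)$. Then for all $f\in C_c^\infty(U)$ and $N\ge1$,
\[
\E|\mu(f)|^{2N}\le\|f\|_\infty^{2N}C^NN^{\frac{\beta^2}DN},
\]
where $C$ is independent of $N$ and depends on $f$ only through its support. In particular, \eqref{eq:JSW} holds in every dimension as soon as $g\in H^{d/2}_{loc}(U\times U)$.
\end{theorem}

\noindent Part (i) is proved in Section \ref{sec:sobolev}. As in \cite{LRV,GKR} we use a martingale. Since no decomposition of $X$ into scales is available, we build it from the resolvent of the covariance operator. This argument stops at $s=\beta^2/2$. Part (ii) requires a different method, which also gives a bound under no extra hypothesis.

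\begin{theorem}\label{th:continuous}
For every log-correlated field, every $0<\beta<\sqrt d$, and all $f\in C_c^\infty(U)$ and $N\ge2$,
\[
\E|\mu(f)|^{2N}\le\|f\|_\infty^{2N}\exp\big(CN^{3/2}\sqrt{\log N}\big),
\]
where $C$ is independent of $N$ and depends on $f$ only through its support.
\end{theorem}

\noindent Theorems \ref{th:moments}(ii) and \ref{th:continuous} are proved in Section \ref{sec:rough}. There we replace the pointwise Onsager inequality by one that holds on average under the Gibbs measure of the associated gas, with errors controlled by conditional mutual information. Making mutual information small by conditioning is an idea from \cite{Mo,RT}, and it has been applied to partition functions of spin systems in \cite{Ri,El}. For Theorem \ref{th:continuous} we also adapt the tensor power argument behind the bounds of Welch \cite{We} and Alon \cite{Al} for nearly orthogonal vectors.

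\subsection{Main results on tails and optimality}\label{sec:maintails}

The next result strengthens \cite[Theorem 1.4]{JSW}, which assumes the same smoothness as \eqref{eq:JSW} and has an extra $\varepsilon$ in the exponent of the lower bound.

\begin{theorem}\label{th:tails}
Let $X$ be a log-correlated field and $f\in C_c^\infty(U)$. There are $c,C>0$ such that the following hold for all large $\lambda$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We always have $\P(|\mu(f)|>\lambda)\le\exp(-c(\log\lambda)^3/\log\log\lambda)$.
\item Under the assumptions of Theorem \ref{th:moments}, $\P(|\mu(f)|>\lambda)\le\exp(-c\lambda^{2D/\beta^2})$.
\item If $f\ge0$ and $f\not\equiv0$, then $\P(|\mu(f)|>\lambda)\ge\exp(-C\lambda^{2d/\beta^2})$.
\end{enumerate}
\end{theorem}

For $s\ge d/2$ the bounds (ii) and (iii) match. For smaller $s$, the heavier tails allowed by (i) and (ii) do occur.

\begin{theorem}\label{th:examples}
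Let $0<\beta<\sqrt d$, $0<s<d/2$ and $x_0\in U$. For each of the following statements there is a log-correlated field on $U$ which satisfies it. The inequalities hold for every non-negative $f\in C_c^\infty(U)$ with $f(x_0)>0$, some $C=C(f)$ and all large $\lambda$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $g\in C^s_{loc}$ and $\P(|\mu(f)|>\lambda)\ge\exp(-C\lambda^{4s/\beta^2})$.
\item $g\in H^s_{loc}$ and $\P(|\mu(f)|>\lambda)\ge\exp(-C\lambda^{4s/\beta^2}(\log\lambda)^2)$.
\item Provided that $s<\beta^2/2$: $g\in H^s_{loc}$ and $\P(|\mu(f)|>\lambda)\ge\exp(-C(\log\lambda)^3(\log\log\lambda)^4)$.
\end{enumerate}
\end{theorem}

\noindent Both theorems are proved in Section \ref{sec:lower}. The examples use the fact that a rough $g$ leaves room for a field driven by far fewer Gaussian variables per scale than usual. It is then cheap to make all of these variables small.

Since $\E|\mu(f)|^{2N}\ge\lambda^{2N}\P(|\mu(f)|>\lambda)$, the $2N$th moment is at least $c^NN^{\beta^2N/(2s)}$ in example (i), and at least $\exp(cN^{3/2}(\log N)^{-2})$ in example (iii), for large $N$. Thus \emph{the bound \eqref{eq:JSW} holds for all fields with $g\in H^s_{loc}$ if and only if $s\ge d/2$}, and the same is true for $C^s_{loc}$. The exponent $\beta^2/D$ and the restriction $s\ge\beta^2/2$ in Theorem \ref{th:moments} are also optimal, and so is the exponent $3/2$ in Theorem \ref{th:continuous}. Note the jump in the Sobolev scale. At $s=\beta^2/2$ the tail is always sub-Gaussian, while for smaller $s$ no stretched exponential bound holds in general.

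\begin{corollary}\label{co:thresholds}
Fix $0<\beta<\sqrt d$ and $s>0$, and consider the following properties of a field.
\begin{enumerate}
\item[{\rm(E)}] $\E e^{\lambda|\mu(f)|}<\infty$ for all $\lambda>0$ and $f\in C_c^\infty(U)$.
\item[{\rm(M)}] For all $f\in C_c^\infty(U)$, the law of $\Re\mu(f)$ is determined by its moments.
\end{enumerate}
Each of them holds for all fields with $g\in H^s_{loc}$ if and only if $s\ge\beta^2/2$. Property {\rm(E)} holds for all fields with $g\in C^s_{loc}$ if and only if $s>\beta^2/4$, and {\rm(M)} does so if and only if $s\ge\beta^2/4$.
\end{corollary}

\begin{remark}
We do not determine the optimal logarithmic corrections in the situations of Theorem \ref{th:examples}(ii) and (iii). In particular, a power of $\log\log\lambda$ separates Theorem \ref{th:tails}(i) from Theorem \ref{th:examples}(iii). \hfill$\blacksquare$
\end{remark}

\subsection{Outline of the article}\label{sec:outline}

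Section \ref{sec:prelim} lists the facts we take from \cite{JSW} and some estimates for mollified covariances. Sections \ref{sec:sobolev} and \ref{sec:rough}, which are independent of each other, contain the moment bounds. Section \ref{sec:lower} contains the tail estimates, the examples and the proof of Corollary \ref{co:thresholds}. Two general lemmas used in Section \ref{sec:rough} are proved in Appendix \ref{app}.

The letters $c,C$ denote positive constants which may change from line to line. They may depend on $d,\beta,s$ and the field, but never on $N$.

\section{Preliminaries: imaginary chaos and electrostatic energies}\label{sec:prelim}

In this section we reduce the moment bounds to the case of a cube and introduce the notation used in their proofs.

\subsection{Imaginary chaos}

We use the following three facts.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item \cite[Corollary 3.11]{JSW} With $q_j=1$ for $j\le N$ and $q_j=-1$ for $N<j\le2N$,
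\[
\E|\mu(f)|^{2N}=\int_{U^{2N}}e^{-\beta^2\sum_{i<j}q_iq_jC_X(x_i,x_j)}\prod_{j=1}^Nf(x_j)\overline{f(x_{N+j})}\,dx.
\]
\item \cite[Proposition 3.6(ii) and Lemma 3.10]{JSW} For all $\beta^2<d$, all $N$ and all signs $q_j$, the function $e^{-\beta^2\sum_{i<j}q_iq_jC_X(x_i,x_j)}$ is locally integrable on $U^N$.
\item \cite[Lemma 3.5]{JSW} Suppose that $g$ is bounded, and let $X=\sum_k\sqrt{\lambda_k}G_k\varphi_k$ be the Karhunen--Lo\`eve expansion of $X$. Then each $\varphi_k$ is bounded, and \eqref{eq:mu} holds almost surely with the partial sums of this series in place of $X_\delta$.
\end{enumerate}

Translating and dilating the field preserves our hypotheses on $g$. By a partition of unity we may therefore assume in Sections \ref{sec:prelim}--\ref{sec:rough} that
\[
[-2,3]^d\subset U,\qquad\supp f\subset(0,1)^d,\qquad\|f\|_\infty\le1.
\]
In Theorem \ref{th:moments} we may also assume that $s\le d/2$, so that $D=2s$. We write $Q=[0,1]^d$ and $Q'=[-1,2]^d$.

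\subsection{Energies of smeared charges}

A \emph{charge} is a finite signed measure $\alpha$ on $Q'$, and $\|\alpha\|$ denotes its total variation. We write
\[
\ip\alpha{\alpha'}=\iint C_X(x,y)\,\alpha(dx)\alpha'(dy)=L(\alpha,\alpha')+g(\alpha,\alpha'),
\]
where the two terms come from the two terms of \eqref{eq:cov}. A convenient majorant is the decreasing function
\[
\Phi(r)=\log(1+r^{-d-1}),\qquad r>0.
\]
We have $\Phi(r/2)\le C\Phi(r)$, $|C_X(x,y)|\le C\Phi(|x-y|)$ on $Q'\times Q'$, and
\begin{equation}\label{eq:Phi}
\int_{\R^d}\Phi(|z|)^p\,dz\le(Cp)^p,\qquad p\ge1.
\end{equation}
Call $\alpha$ \emph{regular} if it has a density and $\sup_y\int\Phi(|x-y|)\,|\alpha|(dx)<\infty$. Since $C_X$ is a covariance, $\ip\alpha\alpha\ge0$ when $\alpha$ has a bounded density. By truncation and dominated convergence,
\begin{equation}\label{eq:pos}
\ip\alpha\alpha\ge0\qquad\text{for every regular charge }\alpha.
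\end{equation}

Fix a real even function $\eta\in C_c^\infty(B(0,1))$ with integral one whose moments of orders $1,\dots,d$ vanish. For $t\ge0$ put
\[
\eta_{x,t}(dz)=e^{dt}\eta(e^t(z-x))\,dz,\qquad\zeta_{x,t}=\delta_x-\eta_{x,t}.
\]

\begin{lemma}\label{le:basic}
For all $x,y\in\R^d$ and $t\ge0$,
\begin{equation}\label{eq:max}
\int\Phi(|z-y|)\,|\eta_{x,t}|(dz)\le C\Phi(|x-y|).
\end{equation}
Moreover, the following hold uniformly in $x,x'\in Q$, $y\in Q'$ and $0\le t\le t'$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\ip{\eta_{x,t}}{\eta_{x,t'}}=t+O(1)$.
\item $|L(\zeta_{x,t},\delta_y)|\le C\Phi(e^t|x-y|)$ and $|L(\zeta_{x,t},\zeta_{x',t'})|\le C\Phi(e^t|x-x'|)$.
\item If $g\in C^s_{loc}$ with $0<s\le d/2$, then $|g(\zeta_{x,t},\delta_y)|\le Ce^{-st}$.
\item If $g\in H^s_{loc}$ with $0<s\le d/2$, then $\sum_{n\ge0}e^{2sn}\int_{Q\times Q}g(\zeta_{x,n},\delta_y)^2\,dx\,dy<\infty$.
\end{enumerate}
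\end{lemma}

\begin{proof}
If $|x-y|\ge2e^{-t}$, then \eqref{eq:max} follows from $\Phi(r/2)\le C\Phi(r)$. Otherwise its left side is at most $C(1+t)\le C\Phi(2e^{-t})$.

Write $L(z)=\log|z|^{-1}$. By scaling, $L(\eta_{x,t},\delta_y)=t+(L*\eta)(e^t(x-y))$. As $L*\eta$ and $g$ are locally bounded, this gives (i). It also gives $L(\zeta_{x,t},\delta_y)=(L-L*\eta)(e^t(x-y))$. Taylor's formula shows that $|L-L*\eta|(z)\le C|z|^{-d-1}$ for $|z|\ge2$, and the first bound in (ii) follows. For the second, integrate the first against $|\zeta_{x',t'}|(dy)$ and apply \eqref{eq:max} after a dilation by $e^t$.

For (iii) and (iv), multiply $g$ by a smooth cutoff equal to one on $Q'\times Q'$. In (iii), the $j$th Littlewood--Paley piece of $g$ contributes at most $C2^{-sj}\min(1,(2^je^{-t})^{d+1})$, and we sum over $j$. Part (iv) follows from Plancherel's theorem, because $|1-\widehat\eta(\omega)|\le C\min(1,|\omega|^{d+1})$ implies $\sum_ne^{2sn}|1-\widehat\eta(e^{-n}\omega)|^2\le C|\omega|^{2s}$.
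\end{proof}

\section{Moment bounds under Sobolev regularity}\label{sec:sobolev}

In this section we prove Theorem \ref{th:moments}(i), so $g\in H^s_{loc}$ and $\beta^2\le D=2s\le d$. Let $\lambda_k>0$ and $\varphi_k$ be the non-zero eigenvalues and the corresponding orthonormal eigenfunctions of $C_X$ on $L^2(Q)$. For $\tau>0$ we split this operator into the two covariances $C_X^2(C_X+\tau)^{-1}$ and $\tau C_X(C_X+\tau)^{-1}$. The second has operator norm at most $\tau$. The first has pointwise variance
\[
V_\tau(x)=\sum_k\frac{\lambda_k^2}{\lambda_k+\tau}\varphi_k(x)^2,
\]
which we estimate first.

\begin{lemma}\label{le:variance}
Let $p\ge2$ and $\tau_j=2^{-j}/p$. Then, with $C$ independent of $p$,
\[
\sum_{j\ge0}\tau_j\int_Qe^{\beta^2V_{\tau_j}(x)}\,dx\le Cp^{\frac{\beta^2}D-1}.
\]
\end{lemma}

\begin{proof}
For an integer $n\ge0$ put $r_n(x)=\int_Q\ip{\zeta_{x,n}}{\delta_y}^2\,dy$. Viewing $\varphi_k$ as a charge, we have $\ip{\delta_x}{\varphi_k}=\lambda_k\varphi_k(x)$, so
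\[
\sqrt{\lambda_k}\varphi_k(x)=a_k+b_k,\qquad a_k=\lambda_k^{-1/2}\ip{\eta_{x,n}}{\varphi_k},\quad b_k=\lambda_k^{-1/2}\ip{\zeta_{x,n}}{\varphi_k}.
\]
The charges $\lambda_k^{-1/2}\varphi_k$ are orthonormal for $\ip\cdot\cdot$. Hence Bessel's inequality and Lemma \ref{le:basic}(i) give $\sum a_k^2\le n+C$. Bessel's inequality in $L^2(Q)$ gives $\sum\lambda_kb_k^2\le r_n(x)$. By Cauchy--Schwarz, $\frac\lambda{\lambda+\tau}(a+b)^2\le a^2+\frac\lambda\tau b^2$. Therefore
\begin{equation}\label{eq:V}
V_\tau(x)\le n+C+r_n(x)/\tau\qquad\text{for every }n\ge0.
\end{equation}

Let $n_0=\lceil D^{-1}\log p\rceil$. By Lemma \ref{le:basic}(ii), the logarithm contributes $O(e^{-dn})$ to $r_n$. Since $\beta^2<d$ and $\beta^2\le D$, Lemma \ref{le:basic}(iv) yields
\begin{equation}\label{eq:r}
\sum_{n\ge n_0}e^{\beta^2n}\int_Qr_n(x)\,dx\le Ce^{(\beta^2-D)n_0}\le Cp^{\frac{\beta^2}D-1}.
\end{equation}
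In particular $r_n(x)\to0$ for almost every $x$. Applying \eqref{eq:V} with the least $n\ge n_0$ such that $r_n(x)\le\tau$, we get
\[
e^{\beta^2V_\tau(x)}\le Ce^{\beta^2n_0}+C\sum_{n\ge n_0}e^{\beta^2n}\1\{r_n(x)>\tau\}.
\]
Now $\sum_j\tau_j=2/p$ and $\sum_j\tau_j\1\{r>\tau_j\}\le2r$ for every $r\ge0$, so the claim follows from \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moments}(i)]
Let $p=2N$ and let $\tau_j$ be as above. Fix $m\ge1$ and independent standard Brownian motions $W_1,\dots,W_m$, and set
\[
Y_j(x)=\sum_{k\le m}\sqrt{\lambda_k}\,W_k\Big(\frac{\lambda_k}{\lambda_k+\tau_j}\Big)\varphi_k(x),\qquad M_j=\int_Qf(x)e^{i\beta Y_j(x)+\frac{\beta^2}2\E Y_j(x)^2}\,dx.
\]
Then $(M_j)_{j\ge0}$ is a bounded martingale, and its limit $M_\infty$ has the law of the $m$th Karhunen--Lo\`eve approximation of $\mu(f)$ on $(0,1)^d$. By (F3) and Fatou's lemma, it is enough to show that $\|M_\infty\|_{L^p(\P)}\le Cp^{\beta^2/(2D)}$ uniformly in $m$.

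Since $\E Y_j(x)^2\le V_{\tau_j}(x)$, the term $j=0$ in Lemma \ref{le:variance} gives the deterministic bound $|M_0|\le Cp^{\beta^2/(2D)}$. Next, $Y_{j+1}-Y_j=\sum_k\sigma_k\gamma_k\varphi_k$, where $\gamma$ is a standard Gaussian vector independent of $Y_0,\dots,Y_j$, and $\sigma_k^2\le\lambda_k\tau_j/(\lambda_k+\tau_j)\le\tau_j$. By Cauchy--Schwarz, $M_{j+1}$ is a Lipschitz function of $\gamma$ with constant at most
\[
\ell_j=\beta\Big(\tau_j\int_Qe^{\beta^2V_{\tau_{j+1}}(x)}\,dx\Big)^{1/2}.
\]
Recall that $\E e^{u(F(\gamma)-\E F(\gamma))}\le e^{u^2\ell^2/2}$ for every real $\ell$-Lipschitz $F$ and $u\in\R$ \cite[Theorem 5.5]{BLM}. Applying this conditionally at each step, we find
\[
\E e^{u\Re(M_\infty-M_0)}\le\exp\Big(\frac{u^2}2\sum_j\ell_j^2\Big),
\]
and likewise for the imaginary part. By Lemma \ref{le:variance},
\[
\|M_\infty-M_0\|_{L^p(\P)}\le C\Big(p\sum_j\ell_j^2\Big)^{1/2}\le Cp^{\beta^2/(2D)}.\qedhere
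\]
\end{proof}

This settles the Sobolev case. For rougher $g$ the series $\sum\ell_j^2$ may diverge, and we will work with the moment integrals directly.

\section{Moment bounds for rough covariances: a conditional Onsager inequality}\label{sec:rough}

In this section we prove Theorem \ref{th:moments}(ii) and Theorem \ref{th:continuous}. Onsager's argument smears out each point charge and then applies \eqref{eq:pos}. When $g$ is rough, smearing changes the interaction by too much. We compensate by giving back to each particle the conditional mean of what was removed from it. The smearing radius is chosen according to the conditional density of the particle, so that the extra self-energy of well localized particles is paid for by entropy.

\subsection{The gas and its entropy}\label{sec:gas}

Let $\Omega=Q\times\{-1,1\}$, with uniform probability measure $m$. To a particle $\xi=(x,q)\in\Omega$ we attach the charge $v(\xi)=q\delta_x$, and we write $v_i=v(\xi_i)$. Define
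\[
Z_N=\int_{\Omega^N}e^{-\beta^2\sum_{i<j}\ip{v_i}{v_j}}\,dm^{\otimes N}.
\]
This is finite by (F2), and (F1) gives
\begin{equation}\label{eq:toZ}
\E|\mu(f)|^{2N}\le4^NZ_{2N}.
\end{equation}
It is thus enough to bound $Z_N$ for large $N$.

Let $\bE$ denote expectation under the Gibbs measure, whose density with respect to $m^{\otimes N}$ is $F=Z_N^{-1}e^{-\beta^2\sum_{i<j}\ip{v_i}{v_j}}$. Under this measure the particles are exchangeable. Applying (F2) with a slightly larger $\beta$ shows that $F\in L^{p_0}$ for some $p_0>1$. So all entropies below are finite, the variables $\Phi(|x_i-x_j|)$ with $i\ne j$ are integrable, and all conditional densities lie in $L^{p_0}$ almost surely. With $S=N^{-1}\bE\log F\ge0$ and $\mathcal E=-\bE\ip{v_1}{v_2}$, we have
\begin{equation}\label{eq:gibbs}
\frac1N\log Z_N=\frac{\beta^2}2(N-1)\mathcal E-S.
\end{equation}

Let $h_k$ be the expected relative entropy, with respect to $m$, of the conditional law of one particle given $k-1$ others. The chain rule gives $\sum_{k=1}^Nh_k=NS$. The difference $I_k=h_k-h_{k-1}$ is the conditional mutual information of two particles given $k-2$ others. In particular $0\le h_1\le h_2\le\dots\le h_N$.

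Since $\beta^2<d$, we can fix $\kappa>1/d$ and $\theta\in(0,1/3)$ such that
\begin{equation}\label{eq:kappa}
\beta^2\kappa\,\Theta<1,\qquad\text{where }\Theta=\frac{1+2\theta}{1-3\theta}.
\end{equation}

\begin{lemma}\label{le:k}
For large $N$ there is an integer $k\in[\theta N,(1-\theta)N]$ such that
\[
\frac{N-1}{k-1}h_k\le2\Theta S\qquad\text{and}\qquad I_k+I_{k+1}\le\frac{CS}N.
\]
\end{lemma}

\begin{proof}
All sums in this proof run over the integers of $[\theta N,(1-\theta)N]$. If $k_*$ is the largest of them, then $\sum(I_k+I_{k+1})\le2h_{k_*+1}\le2NS/(N-k_*)\le2S/\theta$. Hence, for large $N$,
\[
\sum\big(h_k+\theta^2N(I_k+I_{k+1})\big)\le(1+2\theta)NS,\qquad\sum\frac{2(k-1)}{N-1}\ge(1-3\theta)N.
\]
So some $k$ satisfies $h_k+\theta^2N(I_k+I_{k+1})\le\frac{2(k-1)}{N-1}\Theta S$.
\end{proof}

We fix this $k$ for the rest of the section.

\subsection{The conditional Onsager inequality}\label{sec:onsager}

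We treat the two theorems together. \emph{Case H} refers to Theorem \ref{th:moments}(ii), with $0<s\le d/2$, and \emph{Case G} to Theorem \ref{th:continuous}. With $J=\lceil\sqrt{N/\log N}\rceil$, the parameters are as follows.
\[
\begin{array}{c|ccccc}
&t_0&T&a(\xi)&\varepsilon&\Delta\\\hline
\text{Case H}&(\log N)/(2s)&1&q\,\eta_{x,t_0}&N^{-1/2}&1/N\\
\text{Case G}&2J\log J&t_0&0&1&1/J
\end{array}
\]
In both cases, for large $N$,
\begin{equation}\label{eq:param}
e^{-dt_0}\le1/N\le\Delta\qquad\text{and}\qquad(\varepsilon/T)^2\le\Delta.
\end{equation}

For $\xi=(x,q)\in\Omega$ and $u>0$ define
\[
t(u)=t_0+\kappa\log^+u,\qquad A(\xi,u)=\frac qT\int_{t(u)}^{t(u)+T}\eta_{x,t}\,dt,\qquad B(\xi,u)=v(\xi)-A(\xi,u).
\]
These charges have total variation at most $C$. Moreover, for $y\in Q'$,
\begin{equation}\label{eq:B}
|g(B(\xi,u),\delta_y)|\le C\varepsilon,\qquad\|B(\xi,u)-B(\xi,u')\|\le\frac CT\Big|\log\frac u{u'}\Big|.
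\end{equation}
The first bound is Lemma \ref{le:basic}(iii) in Case H and is trivial in Case G. The second is immediate from the definition.

\begin{lemma}\label{le:local}
Let $\rho$ be a probability density on $(\Omega,m)$ and let $p\ge1$. For every $y\in\R^d$,
\begin{equation}\label{eq:local}
\int_\Omega\Phi\big(e^{t(\rho(\xi))}|x-y|\big)^p\rho(\xi)\,m(d\xi)\le(Cp)^pe^{-dt_0}.
\end{equation}
For every charge $\alpha$, the function $\xi\mapsto L(B(\xi,\rho(\xi)),\alpha)$ has norm at most $Cp\,e^{-dt_0/p}\|\alpha\|$ in $L^p(\rho\,dm)$. The constant $C$ does not depend on $\rho$ or $p$.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, the set $\{n\le\log^+\rho<n+1\}$ contributes at most $e^{n+1}e^{-d(t_0+\kappa n)}(Cp)^p$ to the integral. Summing over $n\ge0$ and using $\kappa d>1$ gives \eqref{eq:local}. The second claim follows from Lemma \ref{le:basic}(ii), the monotonicity of $\Phi$ and Minkowski's inequality.
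\end{proof}

We also note that if $\rho\in L^{p_0}$, then $\int|B(\xi,\rho(\xi))|\rho(\xi)\,m(d\xi)$ is a regular charge, by \eqref{eq:max} and H\"older's inequality. This justifies the uses of Fubini's theorem and of \eqref{eq:pos} below.

For $i\le k$, let $\bE_i$ be the conditional expectation given $(\xi_j)_{j\le k,\,j\ne i}$. Let $u_i$ be the corresponding conditional density of the $i$th particle, evaluated at $\xi_i$. Then $\bE\log u_i=h_k$, and so $\bE\log^+u_i\le h_k+1$. Put
\[
A_i=A(\xi_i,u_i),\qquad B_i=B(\xi_i,u_i),\qquad w_i=\bE_iB_i,\qquad\bar B_i=B_i-w_i,
\]
and write $a_j=a(\xi_j)$ for $j\le N$. The charge $w_i$ is regular, and by Lemma \ref{le:local}, \eqref{eq:param} and \eqref{eq:B},
\begin{equation}\label{eq:w}
\|w_i\|\le C,\qquad|L(w_i,\delta_y)|\le C/N,\qquad|g(w_i,\delta_y)|\le C\varepsilon\qquad(y\in Q').
\end{equation}

We can now state our substitute for Onsager's inequality.

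\begin{proposition}\label{prop:onsager}
Let $t_*=t_0+C$ in Case H and $t_*=Ct_0$ in Case G. Then
\[
(N-1)\mathcal E\le t_*+\kappa\frac{N-1}{k-1}h_k+(N-1)\bE\ip{\bar B_1}{\bar B_2}-2(N-k)\bE\ip{a_N}{\bar B_1}.
\]
\end{proposition}

\begin{proof}
For $i\le k$ let $b_i=v_i-a_i$ and $c_i=b_i-\bar B_i=A_i-a_i+w_i$. The charges
\[
\bar a=\frac1N\sum_{j\le N}a_j,\qquad\bar c=\frac1k\sum_{i\le k}c_i
\]
are regular. Since $\gamma=\frac{k(N-1)}{N(k-1)}\ge1$, it follows from \eqref{eq:pos} that
\begin{equation}\label{eq:square}
\ip{\bar a}{\bar a}+2\ip{\bar a}{\bar c}+\gamma\ip{\bar c}{\bar c}\ge0.
\end{equation}
For distinct $i,j\le k$ we have $\bE\ip{a_j}{\bar B_i}=\bE\ip{b_j}{\bar B_i}=0$, because $\bE_i\bar B_i=0$. Exchangeability therefore gives
\begin{align*}
N\,\bE\ip{\bar a}{\bar a}&=\bE\ip{a_1}{a_1}+(N-1)\bE\ip{a_1}{a_2},\\
N\,\bE\ip{\bar a}{\bar c}&=\bE\ip{a_1}{c_1}+(N-1)\bE\ip{a_2}{b_1}-(N-k)\bE\ip{a_N}{\bar B_1},\\
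N\gamma\,\bE\ip{\bar c}{\bar c}&=\frac{N-1}{k-1}\bE\ip{c_1}{c_1}+(N-1)\big(\bE\ip{b_1}{b_2}+\bE\ip{\bar B_1}{\bar B_2}\big).
\end{align*}
We insert these in \eqref{eq:square} and use $\bE\big(\ip{a_1}{a_2}+2\ip{a_2}{b_1}+\ip{b_1}{b_2}\big)=-\mathcal E$. It remains to check that
\begin{equation}\label{eq:diag}
\bE\Big(\ip{a_1}{a_1}+2\ip{a_1}{c_1}+\frac{N-1}{k-1}\ip{c_1}{c_1}\Big)\le t_*+\kappa\frac{N-1}{k-1}h_k.
\end{equation}
By \eqref{eq:w}, all terms involving $w_1$ are $O(1)$. By Lemma \ref{le:basic}(i), $\ip{A_1}{A_1}\le t_0+\kappa\log^+u_1+T+C$. As $\frac{N-1}{k-1}\le C$, this proves \eqref{eq:diag} in Case G. In Case H, the same lemma shows that $\ip{a_1}{a_1}$ and $\ip{a_1}{A_1}$ both equal $t_0+O(1)$. Hence $\ip{a_1}{c_1}=O(1)$ and $\ip{c_1}{c_1}\le\kappa\log^+u_1+C$, and \eqref{eq:diag} follows again.
\end{proof}

\subsection{Estimating the error terms}\label{sec:errors}

The last two terms in Proposition \ref{prop:onsager} would vanish for independent particles. We now bound them in terms of mutual information.

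\begin{lemma}\label{le:errors}
For every $R\ge1$ there is $C_R$ such that for all sufficiently large $N$,
\[
\bE\ip{\bar B_1}{\bar B_2}\le\frac{CI_k}R+C_R\Delta\qquad\text{and}\qquad\big|\bE\ip{a_N}{\bar B_1}\big|\le\frac{I_{k+1}}R+C_R\Delta.
\]
Here $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
\emph{Step 1: the second bound.} There is nothing to prove in Case G. In Case H, condition on $\xi_2,\dots,\xi_k$. Then $\xi_1$ and $\xi_N$ have the same conditional law $\nu=\rho\,dm$, and $u_1=\rho(\xi_1)$. The relative entropy of their joint conditional law with respect to $\nu\otimes\nu$ has mean $I_{k+1}$. Let $K_0(\xi,\xi')=\ip{B(\xi,\rho(\xi))}{a(\xi')}$. The conditional expectation of $\ip{a_N}{\bar B_1}$ is the difference between the integrals of $K_0$ against the joint law and against $\nu\otimes\nu$.

The density of $a(\xi')$ is bounded by $Ce^{dt_0}$, so Lemma \ref{le:basic}(ii), \eqref{eq:Phi} and \eqref{eq:B} give $|K_0|\le C$. By Lemma \ref{le:local} and \eqref{eq:B}, $\|K_0\|_{L^2(\nu\otimes\nu)}^2\le C(e^{-dt_0}+\varepsilon^2)\le C/N$. The bound now follows from Lemma \ref{le:entropy}.

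\smallskip
\emph{Step 2: the logarithmic part of the first bound.} By Lemma \ref{le:basic}(ii),
\[
|L(B_1,B_2)|\le C\Phi(e^{t(u_1)}|x_1-x_2|)+C\Phi(e^{t(u_2)}|x_1-x_2|).
\]
Apply $\bE_1$ to the first term and $\bE_2$ to the second, and use \eqref{eq:local}. The terms of $L(\bar B_1,\bar B_2)$ which involve $w_1$ or $w_2$ are bounded by \eqref{eq:w}. We obtain $\bE|L(\bar B_1,\bar B_2)|\le C/N$, and it remains to estimate $\bE g(\bar B_1,\bar B_2)$.

\smallskip
\emph{Step 3: decoupling the radii.} Now condition on $\xi_3,\dots,\xi_k$ only, and write $\bE'$ for the conditional expectation. From here on $\nu=\rho\,dm$ denotes the conditional law of $\xi_1$ given these particles. Let $\pi$ be the density of the conditional law of $(\xi_1,\xi_2)$ with respect to $\nu\otimes\nu$. It is symmetric, and $I=\bE'\log\pi(\xi_1,\xi_2)$ satisfies $\bE I=I_k$. For $i=1,2$ we have $u_i=\rho(\xi_i)\pi(\xi_1,\xi_2)$.

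Put $B^0(\xi)=B(\xi,\rho(\xi))$ and $\bar B_i^0=B^0(\xi_i)-\bE_iB^0(\xi_i)$. By \eqref{eq:B} and Lemma \ref{le:entropy},
\[
\bE\|\bar B_i-\bar B_i^0\|\le\frac CT\,\bE|\log\pi(\xi_1,\xi_2)|\le\frac CT\big(I_k+\sqrt{I_k}\big).
\]
The first bound in \eqref{eq:B} also holds for $\bar B_i$ and $\bar B_i^0$. So if $N$ is so large that $\varepsilon/T\le1/R$, then by \eqref{eq:param},
\[
\bE\big|g(\bar B_1,\bar B_2)-g(\bar B_1^0,\bar B_2^0)\big|\le\frac{C\varepsilon}T\big(I_k+\sqrt{I_k}\big)\le\frac{CI_k}R+CR\Delta.
\]

\smallskip
\emph{Step 4: resampling.} Given $(\xi_1,\xi_2)$, draw $\xi_1^*$ from $\pi(\cdot,\xi_2)\,d\nu$ and independently $\xi_2^*$ from $\pi(\xi_1,\cdot)\,d\nu$. Both $(\xi_1^*,\xi_2)$ and $(\xi_1,\xi_2^*)$ have the law of $(\xi_1,\xi_2)$. With $K(\xi,\xi')=g(B^0(\xi),B^0(\xi'))$, expanding the product thus gives
\[
\bE'g(\bar B_1^0,\bar B_2^0)=\bE'K(\xi_1^*,\xi_2^*)-\bE'K(\xi_1,\xi_2)=:\mathcal D(K).
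\]
The pair $(\xi_1^*,\xi_2^*)$ is obtained from $(\xi_1,\xi_2)$ by a Markov kernel which preserves $\nu\otimes\nu$. So its law also has relative entropy at most $I$ with respect to $\nu\otimes\nu$. By Lemma \ref{le:entropy}, every bounded kernel $K'$ satisfies
\begin{equation}\label{eq:D}
|\mathcal D(K')|\le\frac{2I}R+2Re^{2R\|K'\|_\infty}\|K'\|^2_{L^2(\nu\otimes\nu)}.
\end{equation}
By \eqref{eq:B}, $|K|\le C\varepsilon$. In Case H we take $K'=K$, and the proof is complete.

\smallskip
\emph{Step 5: Case G.} Here $K$ is bounded but need not be small. The kernel $\Gamma(\xi,\xi')=\ip{B^0(\xi)}{B^0(\xi')}$ is positive semi-definite on $L^2(\nu)$ by \eqref{eq:pos}. Lemma \ref{le:local} with $p=2J$ and $p=2$, together with $t_0=2J\log J$, gives
\[
\|\Gamma\|_{L^{2J}(\nu\otimes\nu)}\le C,\qquad\|\Gamma-K\|^2_{L^2(\nu\otimes\nu)}\le C/N.
\]
By Lemma \ref{le:structure} there are real functions $\phi_1,\dots,\phi_J$ on $\Omega$ with $\sum_l\phi_l^2\le C$ such that
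\[
K'=K-\sum_{l\le J}\phi_l\otimes\phi_l\quad\text{satisfies}\quad\|K'\|_\infty\le C\quad\text{and}\quad\|K'\|^2_{L^2(\nu\otimes\nu)}\le C/J.
\]
Thus $\mathcal D(K')\le2I/R+C_R/J$ by \eqref{eq:D}.

To treat the remaining part, let $\Pi$ be the operator with kernel $\pi$ on $L^2(\nu)$. It is a self-adjoint contraction, and for $\phi\in L^2(\nu)$ we have $\mathcal D(\phi\otimes\phi)=(\phi,(\Pi^3-\Pi)\phi)_{L^2(\nu)}$. The $n=N-k+2$ particles on which we have not conditioned are conditionally exchangeable. Summing over them,
\[
0\le\bE'\Big(\sum_i\phi(\xi_i)\Big)^2=n\|\phi\|_{L^2(\nu)}^2+n(n-1)(\phi,\Pi\phi)_{L^2(\nu)}.
\]
So the spectrum of $\Pi$ lies in $[-\frac1{n-1},1]$. On this interval $z^3-z\le\frac1{n-1}\le\frac1{\theta N}$. Hence $\sum_l\mathcal D(\phi_l\otimes\phi_l)\le C/N$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moments}(ii) and Theorem \ref{th:continuous}]
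Combining \eqref{eq:gibbs} with Proposition \ref{prop:onsager} and Lemmas \ref{le:k} and \ref{le:errors}, we obtain for large $N$
\[
\frac1N\log Z_N\le\frac{\beta^2}2t_*+\Big(\beta^2\kappa\,\Theta+\frac CR-1\Big)S+C_RN\Delta.
\]
By \eqref{eq:kappa} we can fix $R$ so large that the coefficient of $S$ is negative, and since $S\ge0$ we can then drop this term. In Case H this gives $Z_N\le C^NN^{\beta^2N/(4s)}$. In Case G it gives
\[
\log Z_N\le CN(J\log J+N/J)\le CN^{3/2}\sqrt{\log N}.
\]
Both theorems follow from \eqref{eq:toZ}.
\end{proof}

All the upper bounds on moments are now proved, and we turn to their optimality.

\section{Tail bounds and fields with few degrees of freedom}\label{sec:lower}

In this section we prove Theorems \ref{th:tails} and \ref{th:examples} and Corollary \ref{co:thresholds}. Constants may now depend on $f$.

\subsection{General tail bounds}

All our lower bounds come from reducing the variance of finitely many Gaussian variables.

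\begin{lemma}\label{le:squeeze}
Let $G_1,\dots,G_n$ be independent standard Gaussians, jointly Gaussian with $X$, such that the functions $\phi_i(x)=\E G_iX(x)$ are continuous on $U$. Let $\theta_i\in(0,1]$, let $f\in C_c^\infty(U)$ be non-negative and not identically zero, and put
\[
\Lambda=\int_Uf(x)\exp\Big(\frac{\beta^2}2\sum_i(1-\theta_i)\phi_i(x)^2\Big)\,dx.
\]
Then
\[
\P(|\mu(f)|>\Lambda/2)\ge\frac{\Lambda^2}{4\,\E|\mu(f)|^2}\prod_i\theta_i.
\]
\end{lemma}

\begin{proof}
Weight $\P$ by the probability density $W=\prod_i\theta_i^{-1/2}e^{-(1/\theta_i-1)G_i^2/2}$. This changes the variance of $G_i$ to $\theta_i$ and does not affect the independent field $X-\sum_i\phi_iG_i$. So under the new measure $X$ is centered Gaussian with covariance $C_X-\sum_i(1-\theta_i)\phi_i\otimes\phi_i$. As $W$ is bounded, \eqref{eq:mu} gives $\E[W\mu(f)]=\Lambda$. By Cauchy--Schwarz,
\[
\Lambda\le\frac\Lambda2+\|W\|_\infty\big(\E|\mu(f)|^2\big)^{1/2}\,\P(|\mu(f)|>\Lambda/2)^{1/2},
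\]
and $\|W\|_\infty=\prod_i\theta_i^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}]
Parts (i) and (ii) follow from Markov's inequality and Theorems \ref{th:continuous} and \ref{th:moments}. One takes $N=\lfloor c(\log\lambda)^2/\log\log\lambda\rfloor$ and $N=\lfloor c\lambda^{2D/\beta^2}\rfloor$ respectively, with $c$ small.

For (iii) we may assume that $f\ge c$ on $Q=[0,1]^d$. Let $\mathcal H_n$ be the span in $L^2(\P)$ of the averages of $X$ over the dyadic subcubes of $Q$ of side $2^{-n}$. These spaces increase with $n$, and $\dim\mathcal H_n\le2^{dn}$. Fix $M$, and choose an orthonormal basis $(G_i)$ of $\mathcal H_M$ which contains a basis of each $\mathcal H_n$, $n\le M$. Put $V_n=\sum_{G_i\in\mathcal H_n}\phi_i^2$. By Jensen's inequality, the average of $V_n$ over a dyadic cube of side $2^{-n}$ is at least the variance of the average of $X$ over that cube. Hence $\int_QV_n\ge n\log2-C$.

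Take $\theta_i=2^{n-M-1}$, where $n$ is the least index with $G_i\in\mathcal H_n$. Then
\[
\sum_i(1-\theta_i)\phi_i^2=\sum_{n=0}^M2^{n-M-1}V_n,
\]
whose integral over $Q$ is at least $M\log2-C$. By Jensen's inequality, $\Lambda\ge c2^{\beta^2M/2}$. On the other hand, $\sum_i\log(1/\theta_i)\le\sum_{n\le M}(M+1-n)2^{dn}\le C2^{dM}$. We conclude by Lemma \ref{le:squeeze}, choosing the least $M$ with $c2^{\beta^2M/2}\ge2\lambda$.
\end{proof}

\subsection{Construction of the examples}\label{sec:examples}

We may assume that $x_0=0$ and $U\subset B(0,R_0)$ with $R_0\ge1$. Fix a real radial $\chi\in C_c^\infty(\{1/16<|\omega|<1/2\})$ with $\sum_{n\in\Z}\chi(2^{-n}\omega)^2=1$ for $\omega\ne0$. Define a real Schwartz function $\psi$ by
\[
\widehat\psi(\omega)=|S^{d-1}|^{-1/2}|\omega|^{-d/2}\chi(\omega),\qquad\text{and put}\quad\psi_{n,j}(x)=\psi(2^nx-j),\quad n\ge0,\ j\in\Z^d.
\]
Here $\widehat\psi(\omega)=\int e^{-2\pi i\omega\cdot x}\psi(x)\,dx$. Note that $\sum_j|\psi_{n,j}|\le C$ and $\sum_j|\nabla\psi_{n,j}|\le C2^n$. Poisson summation gives
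\[
\sum_j\psi_{n,j}(x)\psi_{n,j}(y)=\frac1{|S^{d-1}|}\int_{\R^d}\chi(2^{-n}\omega)^2e^{2\pi i\omega\cdot(x-y)}\frac{d\omega}{|\omega|^d},
\]
which equals $\log2$ for $x=y$. Away from the origin, the Fourier transform of $\log|z|^{-1}$ is $|S^{d-1}|^{-1}|\omega|^{-d}$. So the sum of these kernels over $n\ge0$ is $\log|x-y|^{-1}+g_*(x-y)$, where $g_*$ has compactly supported Fourier transform and is therefore smooth.

Our examples have the form
\begin{equation}\label{eq:field}
X=G_*+\sum_{n\ge0}\sum_{j\in\Z^d}G_{n,j}\psi_{n,j},
\end{equation}
where $G_*$ is a standard Gaussian independent of everything else. If the $G_{n,j}$ were independent standard Gaussians, we would get $g=1+g_*$. We choose disjoint finite blocks of indices $(n,j)$, and within each block we make the coefficients linear functions of a small number of independent Gaussians. Different blocks, and the coefficients outside all blocks, remain independent. Each block adds a smooth correction to $g$.

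\begin{proof}[Proof of Theorem \ref{th:examples}(i) and (ii)]
We use the familiar nearly orthogonal vectors given by graphs of polynomials over a finite field \cite{NW,DV}. Let $y_n=2^{sn}$ in (i) and $y_n=(n+1)2^{sn}$ in (ii), and choose a prime $p_n\in[y_n,2y_n]$. The $n$th block consists of the pairs $(n,j)$ with $j\in\mathcal J_n=\{j:|j|\le2^{n+1}R_0\}$. There is an integer $r$, independent of $n$, with $|\mathcal J_n|\le p_n^{r+1}$. Assign to the elements $j\in\mathcal J_n$ distinct polynomials $P_j$ of degree at most $r$ over $\mathbf F_{p_n}$, and put
\[
G_{n,j}=p_n^{-1/2}\sum_{z\in\mathbf F_{p_n}}G^{(n)}(z,P_j(z)),
\]
where $G^{(n)}$ is a standard Gaussian vector indexed by $\mathbf F_{p_n}^2$. Then $\E G_{n,j}^2=1$. Two distinct polynomials agree at no more than $r$ points, so $0\le\E G_{n,j}G_{n,j'}\le r/p_n$ for $j\ne j'$. We get $g=1+g_*+\sum_ng_n$, where
\[
g_n(x,y)=\sum_{j\ne j'\in\mathcal J_n}\E[G_{n,j}G_{n,j'}]\,\psi_{n,j}(x)\psi_{n,j'}(y).
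\]
The function $\sum_{j\in\mathcal J_n}|\psi_{n,j}|$ is bounded in $L^1\cap L^\infty$ uniformly in $n$, so $\|g_n\|_\infty+\|g_n\|_2\le C/p_n$. The Fourier transform of $g_n$ is supported in the annulus of $\R^{2d}$ with radii $2^{n-4}$ and $2^n$. Hence $\sum g_n$ is bounded and continuous, and it belongs to $C^s(\R^{2d})$ in (i) and to $H^s(\R^{2d})$ in (ii).

Apply Lemma \ref{le:squeeze} to the coordinates of $G^{(0)},\dots,G^{(M)}$, with $\theta_i=2^{n-M}$ for those of $G^{(n)}$. For $x\in U$, the sum of $\phi_i(x)^2$ over the coordinates of $G^{(n)}$ is
\[
\sum_{j\in\mathcal J_n}\psi_{n,j}(x)^2+g_n(x,x)=\log2+O(2^{-sn}),
\]
by the rapid decay of $\psi$. So $\Lambda\ge c2^{\beta^2M/2}$, while $\sum_i\log(1/\theta_i)\le\sum_{n\le M}(M-n)p_n^2\le Cy_M^2$. Choosing the least $M$ with $c2^{\beta^2M/2}\ge2\lambda$ gives both claims.
\end{proof}

For the last example we let many scales share the same Gaussian variables, but only on a small ball. We use the Johnson--Lindenstrauss lemma \cite{JL} in the following form. If $\mathcal V$ is a finite subset of a Euclidean space and $0<\delta\le1/2$, there is a linear map $P$ into a Euclidean space of dimension at most $C\delta^{-2}\log(2|\mathcal V|)$ such that
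\[
|Pu\cdot Pu'-u\cdot u'|\le\delta|u||u'|\qquad\text{for all }u,u'\in\mathcal V.
\]

\begin{proof}[Proof of Theorem \ref{th:examples}(iii)]
Fix $s'$ and $\vartheta\in(0,1)$ with $s<s'<(1-\vartheta)\beta^2/2$. For $l\ge1$ let $T_l=2^l$ and $r_l=2^{-2T_ls'/d}$, and take as the $l$th block
\[
\mathcal J_l=\{(n,j):T_l\le n<2T_l,\ |j|\le2^{n+1}r_l\}.
\]
Since $2s'<d$, we have $2^nr_l\ge2^{cT_l}$ for $n\ge T_l$. The vector $\Psi_l(x)=(\psi_{n,j}(x))_{(n,j)\in\mathcal J_l}$ satisfies $|\Psi_l(x)|^2\le T_l$.

Let $\mathcal V$ consist of the standard basis vectors $e_{n,j}$ of $\R^{\mathcal J_l}$ and the vectors $\Psi_l(x)$, where $x$ runs through a minimal $2^{-3T_l}$-net of $B(0,R_0)$. Then $\log|\mathcal V|\le CT_l$. With $\delta=1/(l^2T_l)$ we obtain a map $P_l$ into a space of dimension at most $Cl^4T_l^3$. Let $G^{(l)}$ be a standard Gaussian vector in this space, and put $G_{n,j}=P_le_{n,j}\cdot G^{(l)}$ for $(n,j)\in\mathcal J_l$. Then $g=1+g_*+\sum_lg_l$, where
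\[
g_l(x,y)=P_l\Psi_l(x)\cdot P_l\Psi_l(y)-\Psi_l(x)\cdot\Psi_l(y).
\]

Because $\mathcal V$ contains the basis vectors, $g_l$ is a linear combination of the products $\psi_{n,j}(x)\psi_{n',j'}(y)$ from the block with coefficients in $[-1,1]$. This has two consequences. First, $|\nabla g_l|\le CT_l^22^{2T_l}$. Since $|g_l|\le l^{-2}$ at pairs of net points, we get
\[
\sup_{U\times U}|g_l|\le l^{-2}+CT_l^22^{-T_l}.
\]
Second, the function $\sum_{\mathcal J_l}|\psi_{n,j}|$ is at most $CT_l$ and has integral at most $CT_lr_l^d$, so that $\|g_l\|_{L^2(\R^{2d})}\le CT_l^2r_l^d$. The Fourier transform of $g_l$ is supported in a ball of radius $2^{2T_l}$, whence
\[
\|g_l\|_{H^s(\R^{2d})}\le CT_l^22^{2T_l(s-s')}.
\]
Both bounds are summable in $l$. So $g$ is bounded and continuous on $U\times U$ and lies in $H^s_{loc}$.

Let $M$ be so large that $f\ge c$ on $B(0,r_M)\subset U$, and let $x$ lie in this ball. If $l\le M$, $T_l\le n<2T_l$ and $(n,j)\notin\mathcal J_l$, then $|2^nx-j|\ge2^nr_l\ge2^{cT_l}$. By the rapid decay of $\psi$,
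\[
\sum_{l\le M}|P_l\Psi_l(x)|^2=\sum_{l\le M}\big(|\Psi_l(x)|^2+g_l(x,x)\big)\ge2T_M\log2-C.
\]
Apply Lemma \ref{le:squeeze} to the coordinates of $G^{(1)},\dots,G^{(M)}$, with all $\theta_i=\vartheta$. We obtain
\[
\Lambda\ge c\,r_M^d\,2^{(1-\vartheta)\beta^2T_M}\ge c\,2^{cT_M},\qquad\sum_i\log(1/\theta_i)\le CM^4T_M^3.
\]
The least $M$ with $c2^{cT_M}\ge2\lambda$ satisfies $T_M\le C\log\lambda$ and $M\le C\log\log\lambda$, and the claim follows.
\end{proof}

\subsection{Exponential moments and the moment problem}

It remains to read off the thresholds for (E) and (M). For the latter we use a classical perturbation in the style of Stieltjes and Hamburger.

\begin{proof}[Proof of Corollary \ref{co:thresholds}]
By Theorem \ref{th:tails}(ii), property (E) holds when $2D>\beta^2$. When $2D\ge\beta^2$, some exponential moment of $|\mu(f)|$ is finite, and this implies (M). These two observations give all the positive statements. Theorem \ref{th:examples}(i) and (iii) show that (E) can fail in the remaining cases.

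For the failure of (M), take the field of Theorem \ref{th:examples}(i) with $s<\beta^2/4$, or that of Theorem \ref{th:examples}(iii), and $f$ as in that theorem. In both cases there is $\gamma\in(0,1)$ such that $\P(|\mu(f)|>\lambda)\ge ce^{-C\lambda^\gamma}$ for all $\lambda\ge0$. By \eqref{eq:field}, $\mu(f)$ is the product of $e^{i\beta G_*}$ and an independent random variable. The law of $e^{i\beta G_*}$ dominates a multiple of the uniform measure on the unit circle. Also, the real part of a uniform point on a circle of radius $r$ has density at least $1/(\pi r)$ on $(-r,r)$. So the law of $\Re\mu(f)$ dominates the measure with density
\[
c\,\E\frac{\1\{|\mu(f)|>|y|\}}{|\mu(f)|}\ge c\,\frac{\P(|\mu(f)|>|y|)^2}{\E|\mu(f)|}\ge c_1e^{-C_1|y|^\gamma},\qquad y\in\R.
\]
Put $z=C_1(1+i\tan(\pi\gamma/2))$, so that $\arg z=\pi\gamma/2$. For even $n$, the integral
\[
\int_0^\infty y^ne^{-zy^\gamma}\,dy=\gamma^{-1}\,\Gamma\Big(\frac{n+1}\gamma\Big)z^{-(n+1)/\gamma}
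\]
is purely imaginary. Hence all moments of the symmetric signed measure $c_1\Re(e^{-z|y|^\gamma})\,dy$ vanish. Adding it to the law of $\Re\mu(f)$ gives a different probability measure with the same moments.
\end{proof}

\appendix

\section{Auxiliary results}\label{app}

Here we prove the two general facts used in Lemma \ref{le:errors}. The first is a standard consequence of the entropy inequality and Pinsker's inequality.

\begin{lemma}\label{le:entropy}
Let $P$ and $P_0$ be probability measures with $dP=\pi\,dP_0$ and $I=\int\log\pi\,dP<\infty$. For every bounded real function $K$ and every $R>0$,
\[
\Big|\int K\,dP-\int K\,dP_0\Big|\le\frac IR+Re^{2R\|K\|_\infty}\int K^2\,dP_0.
\]
Moreover, $\int|\log\pi|\,dP\le I+\sqrt{2I}$.
\end{lemma}

\begin{proof}
For the first claim, apply $\int Y\,dP\le I+\log\int e^Y\,dP_0$ to $Y=\pm R(K-\int K\,dP_0)$, and use $e^y\le1+y+y^2e^{|y|}$. For the second, note that $\pi\log(1/\pi)\le1-\pi$. Hence $\int|\log\pi|\,dP\le I+2\int(1-\pi)_+\,dP_0$, and the last term is at most $\sqrt{2I}$ by Pinsker's inequality.
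\end{proof}

The second says that a positive semi-definite kernel with a bounded high moment is close to a bounded one of low rank. Its proof uses tensor powers, in the spirit of \cite{We,Al}.

\begin{lemma}\label{le:structure}
Let $(\Omega,\nu)$ be a probability space, let $J\ge1$ be an integer, and let $\Gamma$ be a real symmetric positive semi-definite kernel with $\|\Gamma\|_{L^{2J}(\nu\otimes\nu)}\le1$. Then there are real functions $\phi_1,\dots,\phi_J$ such that
\[
\sum_{l\le J}\phi_l^2\le C\quad\text{on }\Omega\qquad\text{and}\qquad\Big\|\Gamma-\sum_{l\le J}\phi_l\otimes\phi_l\Big\|^2_{L^2(\nu\otimes\nu)}\le\frac CJ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By the spectral theorem, $\Gamma=\sum_ib_i\otimes b_i$ in $L^2(\nu\otimes\nu)$, where the $b_i$ are orthogonal eigenfunctions (or zero) and the eigenvalues $\lambda_i=\|b_i\|_2^2$ are non-increasing. The eigenvalue equation shows that $b_i\in L^{2J}(\nu)$. Fix $n>J$, and put $b=(b_1,\dots,b_n)$ and $\Gamma_n=\sum_{i\le n}b_i\otimes b_i$.

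We first note that $\|\Gamma_n\|_{2J}\le1$. Indeed, by convexity $\Gamma^{2J}\ge\Gamma_n^{2J}+2J\Gamma_n^{2J-1}(\Gamma-\Gamma_n)$ pointwise. The last term has non-negative integral, because $\Gamma-\Gamma_n\in L^{2J}$ is positive semi-definite and $\Gamma_n^{2J-1}$ is a finite sum of kernels $u\otimes u$ with $u\in L^{2J/(2J-1)}$.

Let $\sigma=(\sigma_i)_{i\le n}$ have non-negative entries. Let $\gamma,\gamma'$ be independent centered Gaussian vectors whose coordinates are independent with variances $\sigma_i$. By Cauchy--Schwarz in $(\R^n)^{\otimes2J}$,
\begin{align*}
(2J-1)!!\int\Big(\sum_i\sigma_ib_i^2\Big)^Jd\nu&=\int\E(b\cdot\gamma)^{2J}\,d\nu=\Big(\int b^{\otimes2J}\,d\nu\Big)\cdot\E\gamma^{\otimes2J}\\
&\le\|\Gamma_n\|_{2J}^J\,\|\gamma\cdot\gamma'\|_{L^{2J}(\P)}^J.
\end{align*}
Bernstein's inequality for sums of independent subexponential variables gives $\|\gamma\cdot\gamma'\|_{L^{2J}(\P)}\le C(\sqrt J\|\sigma\|_{\ell^2}+J\|\sigma\|_{\ell^\infty})$. Since $(2J-1)!!\ge(J/e)^J$, we obtain
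\begin{equation}\label{eq:welch}
\Big\|\sum_i\sigma_ib_i^2\Big\|_{L^J(\nu)}\le C\big(J^{-1/2}\|\sigma\|_{\ell^2}+\|\sigma\|_{\ell^\infty}\big).
\end{equation}

Taking $\sigma_i=\1\{i\le J\}$ shows that $V=\sum_{i\le J}b_i^2$ satisfies $\|V\|_{L^J(\nu)}\le C_0$ for an absolute constant $C_0$. In particular $\lambda_J\le C_0/J$. Next take $\sigma_i=\lambda_i\1\{i>J\}$. Then $\|\sigma\|_{\ell^2}^2=\int\sum_i\sigma_ib_i^2\,d\nu$, so \eqref{eq:welch} gives
\[
\|\sigma\|_{\ell^2}^2\le C\big(J^{-1/2}\|\sigma\|_{\ell^2}+C_0/J\big),
\]
and thus $\|\sigma\|_{\ell^2}^2\le C/J$. Letting $n\to\infty$, we find $\|\Gamma-\sum_{i\le J}b_i\otimes b_i\|_2^2\le C/J$.

Finally put $\phi_l=b_l\1\{V\le2C_0\}$. Then $\sum_l\phi_l^2\le2C_0$, and
\[
\Big\|\sum_{l\le J}(b_l\otimes b_l-\phi_l\otimes\phi_l)\Big\|_2^2\le2\int V\,d\nu\int_{\{V>2C_0\}}V\,d\nu\le2^{2-J}C_0^2\le\frac CJ.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

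\bibitem{Al} N. Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. 18 (2009).

\bibitem{ABJJ} J. Aru, G. Baverez, A. Jego and J. Junnila, \emph{Noise-like analytic properties of imaginary chaos}, arXiv:2401.14942.

\bibitem{AJJ} J. Aru, A. Jego and J. Junnila, \emph{Density of imaginary multiplicative chaos via Malliavin calculus}, arXiv:2008.11768.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{DV} R. DeVore, \emph{Deterministic constructions of compressed sensing matrices}, J. Complexity 23 (2007).

\bibitem{El} R. Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, arXiv:1811.11530.

\bibitem{GKR} C. Guillarmou, A. Kupiainen and R. Rhodes, \emph{Compactified imaginary Liouville theory}, arXiv:2310.18226.

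\bibitem{GP} J. Gunson and L. S. Panta, \emph{Two-dimensional neutral Coulomb gas}, Comm. Math. Phys. 52 (1977).

\bibitem{JL} W. B. Johnson and J. Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math. 26 (1984).

\bibitem{JSW} J. Junnila, E. Saksman and C. Webb, \emph{Imaginary multiplicative chaos: moments, regularity and connections to the Ising model}, Ann. Appl. Probab. 30 (2020). Numbering as in arXiv:1806.02118.

\bibitem{JSW2} J. Junnila, E. Saksman and C. Webb, \emph{Decompositions of log-correlated fields with applications}, Ann. Appl. Probab. 29 (2019), arXiv:1808.06838.

\bibitem{LRV} H. Lacoin, R. Rhodes and V. Vargas, \emph{A probabilistic approach of ultraviolet renormalization in the boundary Sine-Gordon model}, arXiv:1903.01394.

\bibitem{LSZ} T. Lebl\'e, S. Serfaty and O. Zeitouni, \emph{Large deviations for the two-dimensional two-component plasma}, with an appendix by W. Wu, Comm. Math. Phys. 350 (2017).

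\bibitem{Mo} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. 19 (2008).

\bibitem{NW} N. Nisan and A. Wigderson, \emph{Hardness vs randomness}, J. Comput. System Sci. 49 (1994).

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proceedings of SODA 2012.

\bibitem{Ri} A. Risteski, \emph{How to calculate partition functions using convex programming hierarchies: provable bounds for variational methods}, arXiv:1607.03183.

\bibitem{We} L. R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974).

\end{thebibliography}

\end{document}
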